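# The 35 intersection curves of two real quadrics: a short proof by stereographic projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu, Wang, Mourrain and Wang showed that two real quadrics spanning a nondegenerate pencil meet in one of 35 kinds of curve, and that the kind can be recognized exactly from the signature sequence and the minimal polynomial. We give a short elementary proof that does not use the canonical form of a pair of symmetric matrices. A curve with a real singular point projects stereographically to a conic. This gives 24 kinds, and one identity gives all their signature sequences. The other 11 come from an orthogonal splitting into eigenspaces.

## 1. Previous work and what is new

Over ℂ, pencils of quadrics were classified by Weierstrass and Segre (see [5]). The real curves were studied by Killing and Staude (see [7]).

The complete proofs of an effective real classification known to me are those of Tu, Wang, Mourrain and Wang [7] and of Dupont, Lazard, Lazard and Petitjean [3]. The latter also treat degenerate pencils. Both start from the real canonical form of a symmetric pair [8] and examine its Jordan structures and signs in turn. The proof in [7] consists of nineteen case theorems. It also uses Puiseux expansions of eigenvalues, Finsler's theorem and Segre's classification.

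Index-function methods give the homology of the real locus [1] and the rigid isotopy classes of smooth intersections [6]. They do not list the algebraic components and singularities.

**What is new is the proof.** It uses none of the results just named. Its tools are inertia, the spectral theorem, generalized eigenspaces, elementary facts about curves on a smooth quadric and, for the algorithm, Sturm's theorem. The simplification comes from asking first whether the curve has a real singular point.

- If it does, the problem is to classify conics in the Euclidean or Minkowski plane, which is done by completing squares.
- If it does not, every real eigenspace is definite and splits off.

Projection itself is an old idea. The description of singular bicircular quartics as inverses of conics is classical (see, for example, [2]), and [4, 9] use projections to parametrize intersections of quadrics. Here projection produces the list of curves, their geometry and their signature sequences together.

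**A correction.** The concluding theorem of the preprint [7] names only the signature sequence and the *degree* of the minimal polynomial. Cases 4 and 10 share both. Section 6 of that preprint separates them by testing whether the characteristic polynomial is squarefree. This test is necessary, so I include it in the statement.

## 2. Statement

Let $A,B$ be linearly independent real quadratic forms in $x,y,z,w$, identified with symmetric matrices. Assume that their pencil is *nondegenerate*, meaning that it has a nonsingular member, which we take as $A$. Put

$$S=\{A=0\},\qquad C=\{A=B=0\},\qquad f(\lambda)=\det(\lambda A-B),\qquad T=A^{-1}B.$$

Thus $C$ is a complex curve of degree 4, of type $(2,2)$ on $S\cong\mathbb P^1\times\mathbb P^1$.

Let $d$ be the degree of the minimal polynomial of $T$. Changing the basis of the pencil replaces $T$ by a Möbius function of $T$, which generates the same algebra. So $d$ depends only on the pencil.

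**Morphology.** An irreducible component is *real* if it has infinitely many real points, and *imaginary* otherwise. As in [7], a connected component of $C(\mathbb R)$ is *open* if it meets every real plane, and *closed* otherwise. The *morphology* of $C$ records:

- the irreducible components, with their degrees and multiplicities, and which of them are real;
- the singular points of the reduced curve, with their types and the components through them, and which of these points are real;
- the topology of $C(\mathbb R)$, and which connected components are open.

**Signature sequence.** A form with $n_+$ positive and $n_-$ negative squares has *inertia* $(n_+,n_-)$ and *index* $n_+$. As $\lambda$ increases, record the index of $\lambda A-B$ on each interval free of roots of $f$. At a real root of multiplicity $m$, record $(n_+,n_-)^m$.

We abbreviate a simple root by a dot. This loses nothing: exactly one eigenvalue vanishes there and it changes sign, so the adjacent indices are $j,j+1$ in some order and the inertia is $(j,3-j)$.

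The nonzero members, up to positive factors, form a circle. The sequence describes half of it, and negation gives the other half. A change of basis changes only the starting point and direction of reading. We identify sequences related in this way, as does [7].

Let $h\in\{2,3,4\}$ be the largest index of a nonsingular member. It can be read from the sequence.

> **Theorem.**
>
> 1. Every nondegenerate pencil is equivalent, under a real projective transformation, to one in Tables I–III. Each pencil listed has the stated sequence and curve. The connected components of $C(\mathbb R)$ are all open if $h=2$, and all closed otherwise.
> 2. There are exactly 35 morphologies.
> 3. The signature sequence determines the row, with two exceptions. Rows 26 and 35 are separated by $d$. Rows 4, 10 and 31 are separated by $d$ and by whether $f$ is squarefree.
> 4. For rational $A,B$, the row can be found using only rational arithmetic.

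The rows carry the case numbers of [7]. The parameters satisfy $s>1$, $t>0$, $r\in\mathbb R$. Quartics are irreducible and conics are smooth. *Crossing* means meeting with distinct tangents. A *triangle* or *quadrangle* is a cycle of three or four components, each crossing the next once.

**Table I. A real singular point, $h=3$.** Here $A=x^2+y^2-zw$.

| No. | $B$ | Sequence | Curve |
|---|---|---|---|
| 6 | $x^2+sy^2-z^2$ | 1 (1,2)² 1·2·3 | nodal quartic: an oval and an isolated node |
| 7 | $x^2+sy^2+z^2$ | 1 (0,3)² 1·2·3 | nodal quartic: the node is the only real point |
| 15 | $x^2+sy^2$ | 1 (0,2)² 1·2·3 | two imaginary conics crossing at two real points |
| 5 | $x^2-ty^2-z^2$ | 1·2 (2,1)² 2·3 | nodal quartic: a figure eight |
| 13 | $x^2-ty^2$ | 1·2 (1,1)² 2·3 | two real conics crossing at two real points |
| 11 | $x^2-yz$ | 1 (1,2)³ 2·3 | cuspidal quartic: one loop through the cusp |
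| 21 | $x^2-z^2$ | 1 (1,1)³ 2·3 | two real conics tangent at a real point |
| 22 | $x^2+z^2$ | 1 (0,2)³ 2·3 | two imaginary conics tangent at a real point |
| 19 | $x^2$ | 1 (0,1)³ 2·3 | double real conic |
| 24 | $x^2+y^2-z^2$ | 1 (1,2)² 1 (1,1)² 3 | triangle: a real conic, and two imaginary lines meeting at the only real vertex |
| 25 | $x^2+y^2+z^2$ | 1 (0,3)² 1 (1,1)² 3 | as 24, with an imaginary conic |
| 30 | $x^2+y^2$ | 1 (0,2)² 1 (1,1)² 3 | quadrangle of imaginary lines, two opposite vertices real |
| 27 | $xz$ | 1 (1,1)⁴ 3 | a real conic and two imaginary lines, all crossing at one real point |
| 33 | $z^2$ | 1 (0,1)⁴ 3 | two imaginary double lines crossing at a real point |

**Table II. A real singular point, $h=2$.** Here $A=xy-zw$.

| No. | $B$ | Sequence | Curve |
|---|---|---|---|
| 8 | $x^2+rxy-y^2-z^2$ | 2 (2,1)² 2 | nodal quartic: a figure eight |
| 18 | $x^2+rxy-y^2$ | 2 (1,1)² 2 | two real conics crossing at two real points |
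| 9 | $x^2+xy-z^2$ | 2 (2,1)² 2 (1,2)² 2 | real twisted cubic and real line crossing at two real points |
| 12 | $x^2-yz$ | 2 (1,2)⁴ 2 | real twisted cubic and real line tangent at a real point |
| 34 | $x^2+z^2$ | 2 (0,2)⁴ 2 | real double line crossed at nonreal points by two skew imaginary lines |
| 23 | $xy-z^2$ | 2 (2,1)² 2 (1,1)² 2 | triangle of a real conic and two real lines, all vertices real |
| 28 | $xy$ | 2 (1,1)² 2 (1,1)² 2 | quadrangle of real lines |
| 26 | $(x-y)z$ | 2 (1,1)⁴ 2; $d=3$ | a real conic and two real lines, all crossing at one real point |
| 35 | $xz$ | 2 (1,1)⁴ 2; $d=2$ | real double line crossed by two skew real lines |
| 32 | $z^2$ | 2 (0,1)⁴ 2 | two crossing real double lines |

**Table III. No real singular point.** In the first five rows $A=x^2+y^2+z^2+w^2$. In the next two, $A=x^2+y^2+z^2-w^2$. In the last five, the pencil is spanned by $\operatorname{Re}F$ and $\operatorname{Im}F$, where $\zeta,\bar\zeta=x\pm iy$ and $\eta,\bar\eta=z\pm iw$.

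| No. | Form | Sequence | Curve |
|---|---|---|---|
| 2 | $B$ diagonal, entries strictly increasing | 0·1·2·3·4 | smooth quartic, no real points |
| 16a | $B=z^2+sw^2$ | 0 (0,2)² 2·3·4 | two imaginary conics crossing at two nonreal points |
| 16b | $B=z^2-tw^2$ | 0·1 (1,1)² 3·4 | same as 16a |
| 29 | $B=z^2+w^2$ | 0 (0,2)² 2 (2,0)² 4 | quadrangle of lines with no real points |
| 20 | $B=z^2$ | 0 (0,1)³ 3·4 | double imaginary conic |
| 1 | $B=x^2+sy^2-tz^2$ | 1·2·1·2·3 | smooth quartic, two loops |
| 14 | $B=x^2+y^2-tz^2$ | 1·2·1 (1,1)² 3 | two real conics crossing at two nonreal points |
| 3 | $F=\zeta^2-z^2-e^{i\theta}w^2$, $0<\theta<\pi$ | 1·2·3 | smooth quartic, one loop |
| 17 | $F=\zeta^2-z^2-w^2$ | 1 (1,1)² 3 | a real and an imaginary conic crossing at two nonreal points |
| 31 | $F=\zeta\eta$ | 2; $d=2$ | quadrangle of two skew real lines and two skew imaginary lines, no real vertex |
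| 10 | $F=\zeta\eta-\bar\eta^2$ | 2; $d=4$, $f$ not squarefree | real twisted cubic and real line crossing at two nonreal points |
| 4 | $F=\zeta^2-\eta^2-c\bar\eta^2$, $0<\lvert c\rvert<1$ | 2; $d=4$, $f$ squarefree | smooth quartic, two loops |

Throughout the proof we **choose $A$ of index $h$**. If $h\ge3$, then $A$ is definite on some real plane of $\mathbb P^3$, so every connected component of $C(\mathbb R)$ is closed. Openness therefore needs attention only when $h=2$.

## 3. Curves with a real singular point

A point $p\in C$ is singular when the gradients $Ap,Bp$ are dependent, that is, when $p$ lies in the kernel of a nonzero member. This includes all points of multiple components.

Suppose $C$ has a real singular point $p$. If $C$ contains two distinct real lines that meet, take $p$ to be their common point. Let $B$ be a nonzero real member with $Bp=0$. Splitting off a hyperbolic plane containing $p$ gives coordinates in which $p=(0:0:0:1)$ and

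$$A=a(x,y)-zw,\qquad B=b(x,y)+z\,\ell(x,y,z).$$

Here $\ell$ is linear. The form $a$ is $x^2+y^2$ if $h=3$, and $xy$ if $h=2$.

### 3.1 The signature sequences

We have the identity

$$\lambda A-B=(\lambda a-b)(x,y)-z(\lambda w+\ell).\tag{1}$$

For $\lambda\ne0$, we may use $\lambda w+\ell$ as the fourth coordinate. Hence

$$f(\lambda)=-\tfrac14\lambda^2\det(\lambda a-b),$$

$$\operatorname{inertia}(\lambda A-B)=(1,1)+\operatorname{inertia}(\lambda a-b)\qquad(\lambda\neq0).$$

At $\lambda=0$ the inertia is that of $-B$. This gives every sequence in Tables I and II. In row 6, for example, $\lambda a-b=(\lambda-1)x^2+(\lambda-s)y^2$, and $-B$ has inertia $(1,2)$.

The determinant computation also works over ℂ, at any singular point. Moreover, two curves on $S$ whose types add up to $(2,2)$ always meet. Therefore:

$$\text{if } f \text{ is squarefree, then } C \text{ is a smooth irreducible quartic.}\tag{2}$$

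### 3.2 The list

The plane $z=0$ cuts $S$ in two lines $L_1,L_2$ through $p$, given by the factors of $a$. They are imaginary if $h=3$ and real if $h=2$. The rest of $S$ is the graph

$$(x,y)\longmapsto(x:y:1:a(x,y)).\tag{3}$$

This map is the inverse of stereographic projection from $p$. It identifies $C\setminus\{z=0\}$, with its multiplicities, with the affine curve

$$\Gamma:\ B(x,y,1)=0,$$

which has degree at most 2.

We may translate $v=(x,y)$, because the substitution

$$(v,z,w)\mapsto\bigl(v+zv_0,\ z,\ w+2a(v,v_0)+z\,a(v_0)\bigr)$$

preserves $A$. We may also rescale $z$, and apply linear maps of $v$ that multiply $a$ by a nonzero constant, since a rescaling of $w$ then preserves $S$. After completing squares and scaling, $B$ has one of the following forms:

- $b-cz^2$, with $c\in\{0,1,-1\}$;
- $b-uz$, where $b$ has rank at most 1 and $u(x,y)$ is a linear form that is nonzero on $\ker b$.

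**If $a=x^2+y^2$,** rotation and scaling make $b$ one of

$$x^2+sy^2,\qquad x^2+y^2,\qquad x^2-ty^2,\qquad x^2,\qquad 0.$$

For $x^2-ty^2$, the sign of $c$ is reversed by exchanging $x,y$ and rescaling $B$. The result is Table I, which is the familiar list of Euclidean conics.

**If $a=xy$,** write $b=\alpha x^2+\beta xy+\gamma y^2$. Then $\alpha\gamma\le0$. Otherwise $\lambda a-b$ would be definite for $\lambda$ near $\beta$, and (1) would give $h\ge3$. We may scale and exchange $x,y$, so there are three possibilities.

- *$\alpha\gamma<0$.* Then $b=x^2+rxy-y^2$. Exchanging $x,y$ and negating $B$ reverses the sign of $c$. We get rows 8 and 18.
- *$\alpha=\gamma=0$.* Then $b=xy$ or $b=0$. Negating $y$ and $B$ reverses the sign of $c$. We get rows 23, 28, 26, 35 and 32.
- *$\alpha\ne0=\gamma$.* Then $b=x^2+xy$ or $b=x^2$, and $C$ contains only one of $L_1,L_2$. By the choice of $p$, it contains no two distinct real lines that meet. So $B$ has no real factor $x-ez$, because that plane cuts $S$ in the lines $z(ey-w)=0$. This leaves $x^2-yz$, $x^2+z^2$ and $x^2+xy\pm z^2$, which are rows 12, 34 and 9.

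The sign in the last form is immaterial. In the coordinates $y'=\pm(x+y)$ and $w'=w\pm z$, the pencil is spanned by $xy'+z^2$ and $x^2+zw'$.

### 3.3 The curves

The line $L_j$ lies in $C$ if the corresponding factor of $a$ divides $b$. Otherwise it meets $C$ only at $p$.

**Neither line lies in $C$** (the first nine rows of Table I, and rows 8 and 18). Then $C\setminus\{p\}\cong\Gamma$. Thus $C$ has the same components and multiplicities as $\Gamma$, and $C(\mathbb R)$ is the one-point compactification of $\Gamma(\mathbb R)$. The added point is isolated if $\Gamma(\mathbb R)$ is compact.

An irreducible conic $\Gamma$ gives an irreducible quartic. A line of $\Gamma$ gives an irreducible plane section of $S$, which is a smooth conic.

It remains to look at $p$. In the chart $w=1$, the surface $S$ is the graph $z=a(x,y)$, and $C$ has equation $B(x,y,a(x,y))=0$. Its quadratic part is $b$. For nondegenerate $b$ this is a node, with real branches exactly when $b$ is indefinite. The remaining reduced cases are the cusp $x^2=y(x^2+y^2)$ and the tangencies $x^2=\pm(x^2+y^2)^2$.

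**Both lines lie in $C$** (the last five rows of each of Tables I and II). Some member is divisible by $z$, so $C=L_1+L_2+D$ for a plane section $D$ of $S$.

If $B=a-cz^2$, then $A-B=z(cz-w)$. So $D$ is the curve $a=cz^2$ in the plane $w=cz$, which misses $p$ and crosses each $L_j$ at $z=w=0$. We get a triangle for $c\ne0$ and a quadrangle for $c=0$. The equation $a=cz^2$ shows which parts are real.

Otherwise $B=z\ell$, and $D$ lies in the plane $\ell=0$.

- In rows 32 and 33, $D=L_1+L_2$.
- In rows 26 and 27, $D$ is the conic $y^2=zw$. It meets $z=0$ only at $p$, where its tangent differs from $L_1$ and $L_2$.
- In row 35, $D$ consists of the lines $x=z=0$ and $x=w=0$.

**Only $L_1=\{x=z=0\}$ lies in $C$** (rows 9, 12 and 34). In rows 9 and 12, the map (3) sends $\Gamma$ to the twisted cubics

$$(\tau^2:1-\tau^2:\tau:\tau-\tau^3)\qquad\text{and}\qquad(\tau:\tau^2:1:\tau^3).$$

Together with $L_1$, each accounts for the full degree 4. The first crosses $L_1$ at $\tau=0,\infty$. The second is tangent to it at $\tau=\infty$. In row 34, the planes $x=\pm iz$ cut $S$ in $z(\pm iy-w)=0$. This gives $L_1$ twice and two disjoint conjugate lines.

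**Openness in Table II.** Real lines and real twisted cubics meet every real plane, because their degrees are odd. This settles all rows except 8 and 18.

In those two rows, $\Gamma(\mathbb R)$ contains a path whose ends go to infinity along the two different asymptotes. Their slopes have product $-1$. So along the path the unit vector in the direction $(x,y,1,xy)$ runs between $(0,0,0,1)$ and $(0,0,0,-1)$. By the intermediate value theorem, every real linear form vanishes somewhere on the closure of the path.

## 4. Curves without a real singular point

The operator $T$ is self-adjoint for $A$. Its generalized eigenspaces are therefore orthogonal for every member of the pencil.

Let $\lambda$ be a real root and $K=\ker(T-\lambda)$. A nonzero real zero of $A$ in $K$ would be a real singular point of $C$. So **$A$ is definite on $K$**. Hence $K$ meets $K^\perp=\operatorname{im}(T-\lambda)$ trivially, and $K$ is the whole generalized eigenspace. Thus $A$ and $B$ are simultaneously diagonal on the part belonging to the real roots.

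Below, two plane sections with exactly two common points always cross at them. A common tangent would have to be the line shared by their planes, and that line is a secant.

### 4.1 All roots are real

Both forms are diagonal. The index changes at every root, since $A$ is definite on each eigenspace. Hence $h\ge3$. The sequences are read from the diagonal entries.

**If $h=4$,** then $A=x^2+y^2+z^2+w^2$ and $C(\mathbb R)$ is empty. Four distinct roots give row 2, by (2).

Otherwise, subtracting a multiple of $A$ and scaling gives $B=z^2+cw^2$. The planes $z=\pm\sqrt{-c}\,w$ cut $S$ in $x^2+y^2+(1-c)w^2=0$. This is a double conic for $c=0$ and a quadrangle for $c=1$. For other $c$ it is two conics meeting at $(1:\pm i:0:0)$. Exchanging $z,w$ inverts $c$, so these are rows 20, 29, 16a and 16b.

**If $h=3$,** then $A=x^2+y^2+z^2-w^2$. Subtract a multiple of $A$ to remove $w^2$ from $B$. The other three coefficients are nonzero, since $A$ is definite on $\ker B$. They do not all have the same sign, since otherwise $\pm B-\varepsilon A$ would be definite for small $\varepsilon>0$. So we may take

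$$B=x^2+cy^2-tz^2,\qquad c\ge1.$$

This is a cone with its apex at the centre of the unit sphere, and each of its two halves cuts out one loop. For $c>1$, the roots $-t,0,1,c$ are distinct, giving row 1. For $c=1$, the member $A-B=(1+t)z^2-w^2$ cuts out two circles meeting at $(1:\pm i:0:0)$, giving row 14.

### 4.2 Some root is not real

Let $W$ be the sum of the generalized eigenspaces of the roots in the upper half-plane. Take complex linear coordinates on $W$, extended by zero on the other summands, and use their conjugates on $\overline W$. Their real and imaginary parts serve as real coordinates.

Choose a root $\lambda_0$ in the lower half-plane and put $F=\lambda_0A-B$. Then $\operatorname{Re}F$ and $\operatorname{Im}F$ span the pencil, so $C(\mathbb R)$ is given by the single complex equation $F=0$. The form $F$ is degenerate on $\overline W$ and nondegenerate on the other summands.

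**Suppose $\dim W=1$.** Then $F$ vanishes on $\overline W$. After scaling, and conjugating if necessary,

$$F=\zeta^2-z^2-cw^2,\qquad |c|=1,\quad \operatorname{Im}c\ge0.$$

We have $c\ne-1$, since otherwise $(0:0:1:1)$ would be a singular point.

On the circle $z^2+w^2=1$, the number $z^2+cw^2$ therefore avoids $(-\infty,0]$. Each point of $C(\mathbb R)$ has exactly one representative with $(z,w)$ on this circle and $\zeta$ equal to the principal square root of $z^2+cw^2$. So $C(\mathbb R)$ is one loop.

The nonzero real members are

$$\operatorname{Re}(\mu F)=\operatorname{Re}(\mu\zeta^2)-\operatorname{Re}(\mu)\,z^2-\operatorname{Re}(\mu c)\,w^2,\qquad \mu\in\mathbb C^*.$$

The first term always has inertia $(1,1)$, which gives the sequences of rows 3 and 17. If $c\ne1$, the four roots are distinct and (2) applies. If $c=1$, the member $\operatorname{Im}F=2xy$ cuts out the conics $x^2=z^2+w^2$ and $-y^2=z^2+w^2$, which meet at $(0:0:1:\pm i)$.

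**Suppose $\dim W=2$.** There is no real root, so the index is constant around the circle and hence equals 2. We can write $F=g(\zeta,\eta)-c\bar\eta^2$ with $g$ nondegenerate.

If $c=0$, factor $g$. If $c\ne0$, either $\eta$ divides $g$, or we can complete the square in $\zeta$. After scaling, the three possibilities are

$$F=\zeta\eta,\qquad F=\zeta\eta-\bar\eta^2,\qquad F=\zeta^2-\eta^2-c\bar\eta^2\quad(c\ne0).$$

A member $F+\mu\bar F$ is proportional to a real form exactly when $|\mu|=1$. In the first two cases $\det(F+\mu\bar F)$ is a nonzero constant times $\mu^2$. So there are two nonreal double roots, corresponding to $F$ and $\bar F$.

*Row 31.* Both singular members have rank 2, so $T$ is diagonalizable and $d=2$. The equations $\zeta\eta=\bar\zeta\bar\eta=0$ define a quadrangle. Its sides $\zeta=\bar\zeta=0$ and $\eta=\bar\eta=0$ are real, and the other two have no real points.

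*Row 10.* Both singular members have rank 3, so $d=4$. The curve consists of the line $\eta=\bar\eta=0$ and the real twisted cubic

$$(\zeta:\eta:\bar\eta:\bar\zeta)=(\bar\tau^3:\tau^2\bar\tau:\tau\bar\tau^2:\tau^3),\qquad \tau,\bar\tau=u\pm iv,\quad (u:v)\in\mathbb P^1.$$

They cross at the two nonreal points $\tau\bar\tau=0$. Both have odd degree, so both are open.

*Row 4.* Here

$$F+\mu\bar F=\zeta^2+\mu\bar\zeta^2-(1+\mu\bar c)\eta^2-(c+\mu)\bar\eta^2$$

is singular at $\mu=0,\infty,-c,-1/\bar c$. The absence of real roots means $|c|\ne1$. The four roots are then distinct, and (2) applies. Taking $\sqrt c\,\bar\eta$ as the new $\eta$ if necessary, we may assume $|c|<1$. The real points are

$$\zeta=\pm\eta\sqrt{1+c\,\bar\eta^2/\eta^2},\qquad \eta\ne0,$$

with the principal square root. The two signs give two disjoint loops, each parametrized by $\eta\in\mathbb C^*/\mathbb R^*$. As $\eta$ runs through half of the unit circle, the vector $(\zeta,\eta)$ moves to its negative. So each loop meets every real plane.

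This proves part 1, apart from the values of $d$ in rows 26 and 35, which are computed below.

## 5. Counting and recognizing the curves

**Part 2.** The tables have $14+10+12=36$ rows. The descriptions of the curves coincide only for the pairs 1/4, 5/8, 13/18 and 16a/16b. In each of the first three pairs, the first curve has closed components and the second has open ones. Rows 16a and 16b have the same morphology. So there are exactly 35 morphologies.

**Part 3.** The following data do not depend on the starting point or direction of a sequence:

- the value of $h$;
- the number of simple real roots;
- the multiplicities and unordered inertias at the multiple real roots.

In the tables, these data coincide only for 5/6, 13/14, 26/35 and 4/10/31. The double root lies between two indices equal to 2 in rows 5 and 13, but not in rows 6 and 14. This property is also independent of the reading. Rows 4, 10 and 31 were separated in §4.2.

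In rows 26 and 35, $T$ is nilpotent of rank 2, so $d$ is 2 or 3. Since $\operatorname{im}T=(\ker B)^\perp$, we have $T^2=0$ exactly when the projective line $\ker B$ lies on $S$. The line $x=z=0$ does, and the line $x-y=z=0$ does not. So $d=2$ in row 35 and $d=3$ in row 26.

**Part 4.** Among any five pairwise nonproportional rational members, one is nonsingular. Take it as $A$. Then $d$ is the dimension of the span of $I,T,T^2,T^3$. Polynomial gcds give the squarefree decomposition of $f$, and Sturm's theorem separates its real roots by rational numbers.

Completing squares gives the index at those rational numbers, and hence the inertia at each simple root. A multiple root of a rational quartic has degree at most 2 over ℚ. At such a root we complete squares over ℚ or over a real quadratic field. Arithmetic and sign tests in that field are rational operations and comparisons on pairs of rationals. By part 3, these data determine the row. ∎

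**Remarks.**

1. The Segre symbols tabulated in [7] also follow. A root of multiplicity $m$ whose member has rank $\rho$ carries $4-\rho$ Jordan blocks of total size $m$. This fixes their sizes except for $(3,1)$ versus $(2,2)$, where $d$ decides.
2. Every row has a connected parameter set. So any two pencils in one row can be joined, after a projective transformation, by a path of pencils in that row. Any further projective property preserved by such deformations is therefore determined by the same data.
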